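\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{observation}{Observation}
\newtheorem*{elimrule}{Elimination rule}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ILPF}{\textsc{ilpf}}
\newcommand{\containment}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}}
\DeclareMathOperator{\tw}{tw}

\title{Protrusion reduction for ILPs:\\ A short proof by variable elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kernelization asks how far an instance of a hard problem can be shrunk in polynomial time. For integer linear programs (ILPs) with domain size~$d$, Jansen and Kratsch showed that a $(k,r)$-protrusion decomposition of the Gaifman graph allows a reduction to $\Oh(k\cdot d^r)$ variables, for every constant~$r$.

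We give a short proof of this theorem, with the same bounds on variables, constraints, coefficients, and running time. It applies one classical rule, the elimination of a single variable, until the protrusions are gone, and then writes what is left of each protrusion as at most $r+1$ linear equations. We also give a short proof of the accompanying lower bound, which says that a single variable of large domain can prevent polynomial compression.
\end{abstract}

\section{Introduction}

Solvers for integer linear programs (ILPs) simplify their input before they start to search. Kernelization, the branch of parameterized complexity that deals with data reduction, asks what can be guaranteed about such simplification. We consider this question for the basic decision problem.

\begin{quote}
\textsc{integer linear program feasibility} -- \ILPF\\
\textbf{Input:} A system $Ax\leq b$, where $A\in\Z^{m\times n}$ and $b\in\Z^m$.\\
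\textbf{Question:} Does the system have a solution in $\Z^n$?
\end{quote}

Jansen and Kratsch~\cite{JK} obtained a guarantee for instances that consist of a small shared part and a few \emph{protrusions}, which are subsystems of bounded treewidth that meet the rest of the instance in boundedly many variables. Their main reduction theorem replaces every protrusion by a system of size polynomial in the domain size~$d$. Our purpose is to give a simpler proof of that theorem (Theorem~\ref{thm:main} below).

\paragraph{Protrusions and elimination.}
The proof in~\cite{JK} first constructs \emph{nice Gaifman decompositions}, a normal form of tree decompositions with five types of nodes, and develops a dynamic program with one case per type. The program is run once for each assignment to the boundary of each protrusion. Every infeasible assignment is then excluded by an arithmetic gadget from~\cite{Kratsch}. A final argument shows that the replaced subsystems fit together into an equivalent instance.

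We keep the plan of computing the feasible boundary assignments and encoding them anew, but need none of these steps. The point is to allow constraints that are arbitrary tables while the reduction is under way. A variable can then be removed from the instance by merging the constraints that mention it. This is correct for every variable of every instance, so no subsystems have to be cut out and glued back in; treewidth serves only to keep the tables small. At the end we let the ILP select one allowed assignment for each boundary, which is easier than excluding all the others. The only outside result in the proof is Bodlaender's algorithm for tree decompositions~\cite{Bodlaender}, which~\cite{JK} uses as well.

\paragraph{Large domains.}
Jansen and Kratsch also showed that polynomial dependence on~$d$ cannot be improved to polynomial dependence on $\log d$, unless \containment. We follow their idea of composing instances of \textsc{independent set} with one variable that chooses the instance. Their adjacency variables, indicator variables, and chains of counters can be replaced by one standard either-or constraint per edge (Theorem~\ref{thm:lower}).

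\paragraph{Related work.}
The tools that we use are old, and our contribution is the shorter derivation that they permit. Variable elimination comes from nonserial dynamic programming~\cite{BB} and is known in constraint satisfaction as adaptive consistency~\cite{DP} or bucket elimination~\cite{Dechter}; see also Freuder~\cite{Freuder} for the tractability of instances of bounded treewidth. The description of treewidth by elimination orders is standard (cf.~\cite{BK}). So is the modelling of a finite set with one binary variable per element (cf.~\cite{JL}); Kolman and Kouteck\'y~\cite{KK} use such variables in extended formulations for constraint satisfaction problems of bounded treewidth. Protrusion replacement for graph problems was developed in~\cite{Meta}. Later work on structured instances includes torso-width for ILPs~\cite{GOR} and the replacement of boundaried instances of constraint satisfaction~\cite{GRS}; Ganian and Ordyniak~\cite{GO} survey the results for ILPs. We know of no previous proof of Theorem~\ref{thm:main} other than the one in~\cite{JK}.

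\paragraph{Organization.}
Section~\ref{sec:prelim} fixes definitions and records two facts about graphs. The reduction and the lower bound are proved in Section~\ref{sec:main}. Section~\ref{sec:discussion} has closing remarks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Integer linear programs.}
Let $[n]=\{1,\ldots,n\}$ and $D=\{0,\ldots,d-1\}$. An instance of \ILPF{} has \emph{domain size~$d$} if its rows include, for each variable, a lower and an upper bound that confine it to~$D$.\footnote{The definition printed in~\cite{JK} also permits negative lower bounds, but the proofs there take all values to lie in~$D$, as we do.} In particular $n\leq m$. The \emph{scope} of a row is the set of variables with a nonzero coefficient in it. The \emph{Gaifman graph} $G(A)$ has the variables as vertices, two of them being adjacent if they lie in a common scope. As in~\cite{JK}, arithmetic operations and array accesses have unit cost, and $\Oh(\cdot)$ hides factors that depend on the constant~$r$.

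\paragraph{Lower bounds for kernelization.}
A \emph{polynomial compression} of a parameterized problem~$Q$ is a polynomial-time many-one reduction from~$Q$ to some language, with output length polynomial in the parameter. A \emph{cross-composition} of a language~$L$ into~$Q$ maps any $t$ strings of length at most~$\sigma$, in polynomial time, to one instance of~$Q$ that has parameter polynomial in $\sigma+\log t$ and is positive exactly if one of the strings is in~$L$. The strings may be assumed equivalent under a fixed polynomial-time decidable equivalence relation that has $\sigma^{\Oh(1)}$ classes on strings of length at most~$\sigma$. If an $\mathsf{NP}$-hard language cross-composes into~$Q$, then $Q$ has no polynomial compression unless \containment~\cite{BJK}. We use this only in Section~\ref{sec:lower}.

\paragraph{Graphs and treewidth.}
For a set~$X$ of vertices of a graph~$G$, let $N(X)$ be the set of vertices outside~$X$ with a neighbor in~$X$, and let $\partial(X)$ be the set of vertices in~$X$ with a neighbor outside~$X$. A \emph{tree decomposition} of~$G$ is a tree whose nodes carry vertex sets, called \emph{bags}, such that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. The \emph{treewidth} satisfies $\tw(G)\leq r-1$ exactly if there is one whose bags have size at most~$r$. For constant~$r$, Bodlaender's algorithm~\cite{Bodlaender} then finds such a decomposition in linear time.

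To \emph{eliminate} a vertex is to make its neighbors pairwise adjacent and then delete it. The following fact is well known.

\begin{proposition}\label{prop:order}
Let $r$ be constant. Given an $n$-vertex graph of treewidth at most $r-1$, one can find in time $\Oh(n^2)$ an order for eliminating all vertices such that each has at most $r-1$ neighbors at its turn.
\end{proposition}

\begin{proof}
Bodlaender's algorithm gives a tree decomposition with $\Oh(n)$ bags of size at most~$r$. While vertices remain, consider a leaf (or the only node). If its bag has a vertex that is in no other bag, eliminate this vertex and drop it from the bag. Its neighbors all lie in that bag, so there are at most $r-1$ of them and we still have a tree decomposition. Otherwise the bag is contained in the adjacent bag, and we delete the leaf. There are $\Oh(n)$ steps, each taking time $\Oh(n)$.
\end{proof}

\paragraph{Protrusion decompositions.}
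A vertex set~$X$ is an \emph{$r$-protrusion} if $\tw(G[X])\leq r-1$ and $|\partial(X)|\leq r$. A \emph{$(k,r)$-protrusion decomposition} partitions $V(G)$ into a shared part~$Y_0$ of size at most~$k$ and nonempty parts $Y_1,\ldots,Y_\ell$ with $\ell\leq k$, such that $N(Y_i)\subseteq Y_0$ and $X_i:=Y_i\cup N(Y_i)$ is an $r$-protrusion for each $i\in[\ell]$. The properties that we need are
\begin{equation}\label{eq:parts}
N(Y_i)\subseteq Y_0,\qquad |N(Y_i)|\leq r,\qquad \tw(G[Y_i])\leq r-1\qquad\text{for all } i\in[\ell].
\end{equation}
The middle one is treated in~\cite{JK} as part of the definition. Strictly speaking only $\partial(X_i)$ is bounded, so we check that this makes no difference.

\begin{observation}\label{obs:parts}
In time $\Oh(n^2)$ one can establish~\eqref{eq:parts} by moving vertices from~$Y_0$ to other parts.
\end{observation}

\begin{proof}
Enlarge $Y_i$ to $Y_i':=X_i\setminus\partial(X_i)$. Then $\tw(G[Y_i'])\leq r-1$ and $N(Y_i')\subseteq\partial(X_i)$. For distinct $i,j\in[\ell]$ the set $Y_j$ is disjoint from~$X_i$, so a vertex of $X_i\cap X_j$ has a neighbor in~$Y_j$ and lies in $\partial(X_i)$. Hence $Y_i'$ avoids $X_j\supseteq Y_j'\cup N(Y_j')$, and the new parts are disjoint and nonadjacent. Computing $Y_i'$ takes time $\Oh(n|X_i|)$, and $\sum_i|X_i|\leq n+r\ell=\Oh(n)$.
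\end{proof}

\section{ILPs with protrusions}\label{sec:main}

Section~\ref{sec:rule} states the elimination rule, and Section~\ref{sec:reduction} derives the reduction theorem from it. Section~\ref{sec:lower} treats large domains.

\subsection{Eliminating a variable}\label{sec:rule}

A \emph{table} with scope~$S$ is a set $R\subseteq D^S$ of assignments to the variables in~$S$. It is stored as a Boolean array and read as the constraint $x|_S\in R$. We work with systems whose variables range over~$D$ and whose constraints are rows or tables. Their Gaifman graphs are defined from the scopes as before.

\begin{elimrule}
Given a variable~$v$, let $S$ be its set of neighbors in the Gaifman graph and let $\C$ be the set of constraints whose scope contains~$v$. Delete $v$ and~$\C$. Add the table of those assignments to~$S$ that, together with some value of~$v$, satisfy all constraints in~$\C$.
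\end{elimrule}

\begin{lemma}\label{lem:rule}
The rule preserves feasibility and infeasibility, and it changes the Gaifman graph by eliminating the vertex~$v$.
\end{lemma}

\begin{proof}
No constraint outside~$\C$ mentions~$v$. Hence an assignment satisfies the new system exactly if some value of~$v$ extends it to a solution of the old one. The second claim holds because the deleted scopes lie in $S\cup\{v\}$ and the new scope is~$S$.
\end{proof}

\subsection{Protrusion reduction}\label{sec:reduction}

\begin{theorem}[{Jansen and Kratsch~\cite[Theorem 4]{JK}}]\label{thm:main}
Fix~$r$. Suppose that we are given an instance $(A,b)$ of \ILPF{} with domain size~$d$, its Gaifman graph~$G$, and a $(k,r)$-protrusion decomposition $Y_0,\ldots,Y_\ell$ of~$G$. Then in time
\[
\Oh\bigl(nm+d^{2r}(n+m)+kmd^r+k^2d^{2r}\bigr)
\]
we can compute an equivalent instance with domain size~$d$ and $\Oh(kd^r)$ variables. It consists of rows of $(A,b)$ with scope inside~$Y_0$ and of $\Oh(kd^r)$ new rows, whose coefficients and right-hand sides lie in $\{-d,\ldots,d\}$.
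\end{theorem}

\begin{proof}
If $d=1$, we test the only candidate $x=0$ and output $0\leq y\leq 0$, adding $y\leq-1$ if the test fails. So let $d\geq2$. By Observation~\ref{obs:parts}, which only shrinks~$Y_0$, we may assume~\eqref{eq:parts}. Write $N_i$ for the neighborhood of~$Y_i$ in~$G$.

\emph{Eliminating the protrusions.}
For $i=1,\ldots,\ell$, apply the rule to the variables of~$Y_i$, in the order that Proposition~\ref{prop:order} gives for $G[Y_i]$. By Lemma~\ref{lem:rule} and induction, the scopes and edges created in round~$i$ lie inside $Y_i\cup N_i$, so they do not touch any other~$Y_j$ with $j\geq1$. Within~$Y_i$ the graph changes exactly as in the proposition. Thus each variable has, at its turn, at most $r-1$ neighbors in~$Y_i$, at most~$r$ in~$N_i$, and no others. Every application of the rule therefore involves at most $2r$ variables.

The tables that are left from round~$i$ have their scopes inside~$N_i$. Let $R_i\subseteq D^{N_i}$ be the set of assignments that satisfy all of them. By Lemma~\ref{lem:rule}, the input is equivalent to the system on~$Y_0$ formed by the original rows with scope inside~$Y_0$ and the conditions $x|_{N_i}\in R_i$ for $i\in[\ell]$.

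\emph{Returning to an ILP.}
For each $i\in[\ell]$ and $a\in R_i$ take a new integer variable $\lambda_{i,a}$ with $0\leq\lambda_{i,a}\leq1$. Replace the condition $x|_{N_i}\in R_i$ by
\begin{equation}\label{eq:select}
\sum_{a\in R_i}\lambda_{i,a}=1,\qquad\qquad x|_{N_i}=\sum_{a\in R_i}\lambda_{i,a}\cdot a.
\end{equation}
The first equation selects exactly one $a\in R_i$ (it reads $0=1$ if $R_i$ is empty), and the second says that $x|_{N_i}=a$. Writing each scalar equation as two inequalities, we obtain an equivalent instance of \ILPF{} with domain size~$d$. It has at most $k+kd^r$ variables and at most $2k(d^r+r+1)$ new rows, whose entries have absolute value at most $d-1$.

\emph{Running time.}
Listing the scopes of the rows, establishing~\eqref{eq:parts}, and finding the orders takes time $\Oh(nm)$, since $n\leq m$. Each application of the rule creates one table, so at most $n+m$ constraints ever exist. Scanning them to find $\C$ and~$S$ takes time $\Oh(nm)$ over all applications. To fill a table we test at most $d^{2r}$ assignments against each constraint in~$\C$, in constant time per test. These constraints are then deleted, so the total is $\Oh(d^{2r}(n+m))$. This also covers the time $\Oh(d^rn)$ for computing the sets~$R_i$. Finally, the output has $\Oh(kd^r)$ columns and $\Oh(m+kd^r)$ rows, and is written in time $\Oh(kmd^r+k^2d^{2r})$.
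\end{proof}

\subsection{Limitations for large domains}\label{sec:lower}

The next theorem is~\cite[Theorem 5]{JK}, with $(k,4)$ in place of $(k,5)$. It implies the original statement, since every $4$-protrusion is a $5$-protrusion.

\begin{theorem}\label{thm:lower}
Consider instances of \ILPF{} with $n$ variables and entries in $\{-n,\ldots,n\}$, in which one variable has domain size $d\leq n$ and all others are binary, given with a $(k,4)$-protrusion decomposition of the Gaifman graph. Let $\hat m$ count the rows with scope inside~$Y_0$. Unless \containment, these instances have no polynomial compression for the parameter $k+\hat m+\log d$.
\end{theorem}

\begin{proof}
We cross-compose instances $(G_0,h),\ldots,(G_{t-1},h)$ of \textsc{independent set}. We may assume that they share the vertex set~$[q]$ and the target size $h\leq q$. (Malformed inputs and those with $h>q$ form one further class, for which we output a fixed infeasible instance.)

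\emph{Construction.}
Take a variable $s\in\{0,\ldots,t-1\}$ and binary variables $x_1,\ldots,x_q$ with $\sum_u x_u\geq h$. For each~$p$ and each edge $uv$ of~$G_p$, add a binary variable $z=z_{p,uv}$ and the rows
\[
s\geq p+1-t\,(2-x_u-x_v+z),\qquad\qquad s\leq p-1+t\,(3-x_u-x_v-z).
\]
In the form $Ax\leq b$, all entries have absolute value at most $\max(4t,q)$. We add $4t$ binary variables that occur only in their own bounds, so that this value and $d=t$ are at most~$n$.

\emph{Correctness.}
Each of the two rows holds automatically when its bracket is positive. If $x_u+x_v\leq1$, both brackets are positive. If $x_u=x_v=1$, then $z=0$ requires just $s>p$, and $z=1$ requires just $s<p$. So a suitable~$z$ exists unless $x_u=x_v=1$ and $s=p$. Hence values of $s$ and $x_1,\ldots,x_q$ extend to a solution exactly if $\{u\mid x_u=1\}$ is an independent set of size at least~$h$ in~$G_s$.

\emph{Decomposition.}
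Let $Y_0=\{s,x_1,\ldots,x_q\}$. For each pair $uv$ that is an edge of some~$G_p$, put all variables $z_{p,uv}$ into one part. The padding variables form one more part. Each of these parts is an independent set of the Gaifman graph with at most three neighbors, all in~$Y_0$, so together with its neighbors it is a $4$-protrusion. We have $k=\Oh(q^2)$ and $\hat m=2q+3$, and the parameter is $\Oh(q^2+\log t)$.
\end{proof}

\section{Discussion and future work}\label{sec:discussion}

Protrusion reduction for ILPs follows from variable elimination and the equations~\eqref{eq:select}. The output is also simple: apart from bounds on single variables, each protrusion leaves at most $r+1$ equations, whatever the domain size.

These equations do not depend on how $R_i$ was found. They can therefore also replace the blocking gadget for totally unimodular subsystems~\cite[Lemma 2]{JK}, where the feasible boundary assignments are found by linear programming. We have not revisited the lower bound of~\cite{JK} for that setting.

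For a linear objective, one can let the tables store best objective values, as is usual in bucket elimination, and use the value computed for~$a$ as the objective coefficient of~$\lambda_{i,a}$. These coefficients may be large. Controlling their encoding length is a question raised in~\cite{JK} that our argument does not address.

\end{document}
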